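\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{df}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\GC}{\Gamma_{\bf C}}
\newcommand{\Sol}{{\rm Sol}_0}
\newcommand{\pf}{\noindent Proof\\}
\title{The Point to Compact Set Reflection Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma\subset\R^n$ be a real analytic hypersurface. A reflection law
recovers the value at a point $x$ of every solution of $\Delta u+\lambda u=0$
vanishing on $\Gamma$ from the values of $u$ on a compact set lying strictly
on the other side of $\Gamma$. A single image point is known to be in general
insufficient, and the ``point to compact set'' conjecture, which goes back to
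Garabedian, proposes a compact set instead. We settle this local problem in
all dimensions. Leaving aside harmonic functions in the plane, we prove:

1) Every reflection law reduces to a law with a single image point.

2) Reflection laws exist arbitrarily near a given point of $\Gamma$ only for
hyperplanes and, if $\lambda=0$, for spheres and certain envelopes of spheres
in $\R^4$.
\end{abstract}

\section{Introduction}

Our purpose is to determine how much of the Schwarz reflection principle
survives in higher dimension, and for the Helmholtz equation, once the image
point is allowed to become a compact set.

In the plane, a harmonic function vanishing on an analytic arc takes opposite
values at points symmetric with respect to the arc. In $\R^n$ one has the
reflection in a hyperplane and Kelvin's reflection in a sphere. Other
equations and other hypersurfaces were first approached through the complex
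domain (cf. [Study], [Lewy], [Garabedian]).

It was shown in [Khavinson-Shapiro] that point to point reflection fails for
harmonic functions and a cylinder in $\R^3$, and for the Helmholtz equation
and a plane curve other than a line. For harmonic functions the point to point
problem was then solved in [Ebenfelt-Khavinson]: in odd dimension only spheres
and hyperplanes occur, and in even dimension the two points must satisfy a
restrictive condition, called strong Study reflection.

There remained the suggestion, due to Garabedian and others, that the image of
a point should be a compact set. It is recorded as the ``point to compact set
reflection'' conjecture in [Aberra], where partial negative answers are given
for the Helmholtz equation in two variables.

Let us formulate the question precisely.

Fix $n\geq2$, $\lambda\in\R$, and put $L=\Delta+\lambda$. We exclude throughout
the case of Schwarz, $(n,\lambda)=(2,0)$. Let $\Gamma$ be a germ of nonsingular
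real analytic hypersurface at a point $o\in\R^n$. A small ball $U=U_r$, with
centre $o$ and radius $r$, is divided by $\Gamma$ into two open sides $U_+$ and
$U_-$. We denote by $\Sol(U)$ the space of the solutions of $Lu=0$ in $U$ which
vanish on $\Gamma$.

A {\em reflection law} at a point $x\in U_\pm$ is a real distribution $\mu$,
with compact support in $U_\mp$, such that
$$u(x)+\mu(u)=0\qquad\hbox{for all }u\in\Sol(U).$$
We speak of a {\em point law} if $\mu=c\,\delta_y$. One can always add to $\mu$
a term $Lv$, where $v$ has compact support in $U_\mp$, because such a term
annihilates all solutions.

The words ``point to compact set'' admit two readings, and we deal with both.

\begin{itemize}
\item
1) The compact set may touch $\Gamma$. Then a formula always exists near $o$.
This is a consequence of analyticity up to the boundary, which we spell out in
Remark 1. In two variables an explicit formula, containing an integral along a
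path issuing from $\Gamma$, is given in [Savina].
\item
2) The compact set lies in the open opposite side, as in our definition. This
is where the difficulty lies: the set may have any shape, and may come as close
to $\Gamma$ as it likes.
\end{itemize}

Our first result is that this freedom is of no help.

\begin{teo}\label{point}
There is $r_0>0$, depending only on $\Gamma$ and $\lambda$, such that for
$r\leq r_0$ every reflection law at a point $x\in U_\pm$ has the form
$$\mu=c\,\delta_y+Lv ,$$
where $y\in U_\mp$, $c\neq0$, and $v$ is a distribution with compact support in
$U_\mp$.
\end{teo}

Point laws are then characterized in Theorem \ref{pairs} of section 5. For
$\lambda=0$ that theorem is in substance the one of [Ebenfelt-Khavinson], and
for $n=2$ the one of [Khavinson-Shapiro]; we prove it for all $n$ and $\lambda$,
in the form we need. The outcome is the following.

\begin{teo}\label{germ}
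Assume that $U_r$ contains a point with a reflection law for arbitrarily small
values of $r$. Then one of the following holds:

(a) $\Gamma$ is a hyperplane;

(b) $\lambda=0$ and $\Gamma$ is a sphere;

(c) $\lambda=0$, $n=4$, $o$ is an umbilic, and at each point of $\Gamma$ at least
two principal curvatures are equal.
\end{teo}

Away from their umbilics, the hypersurfaces in (c) are envelopes of one
parameter families of spheres. The hypersurfaces of revolution in $\R^4$, with
$x$ on the axis, are a known instance of reflection (cf. [Khavinson],
[Ebenfelt-Khavinson]). In section 7 we give an envelope which is not of
revolution and has a whole curve of points with a reflection law.

In all other cases the value at $x$ is independent of the opposite side.

\begin{cor}\label{runge}
Assume that none of (a), (b), (c) holds, and let $r$ be small. Let $x\in U_+$,
let $K\subset U_-$ be compact, let $w$ be any solution of $Lw=0$ in $U_-$, and let
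$b$ be any number. Then for each $\epsilon>0$ there is $u\in\Sol(U)$ with
$|u(x)-b|<\epsilon$ and $|u-w|<\epsilon$ on $K$.
\end{cor}

We say a word about the proof of Theorem \ref{point}. We test $\mu$ on the
difference of two waves which have the same trace on $\Gamma$, and whose fronts
are complex hypersurfaces ruled by isotropic lines. The construction of such
progressing waves is classical ([Ludwig], [Hamada]). When the phase is real on
$\Gamma$, the two sides of $\Gamma$ are sent to opposite half planes, and the
law splits into two identities. We continue one of them analytically, deforming
the phase until the incoming wave is a plane wave. The identity then determines
the Fourier--Laplace transform of $\mu$ on a family of conics of the
characteristic quadric, and the transform turns out to be an exponential.

Two related problems are not treated here:

\begin{itemize}
\item
1) Replace also the point $x$ by a compact set, i.e., decide when $\Sol(U)$ is
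dense in the space of all solutions on $U_+\cup U_-$.
\item
2) Extend Theorem \ref{point} to operators with variable coefficients, for which
plane waves are not available.
\end{itemize}

\section{Notation}

$z=(z',z_n)$ := a point of $\C^n$; the origin is $o$.

$z\cdot w$ := $\sum z_jw_j$; a vector $z$ is isotropic if $z\cdot z=0$; $|z|$ is
the Hermitian norm.

$\rho_x(z)$ := $(z-x)\cdot(z-x)$.

$\Gamma$ := $\{z_n=f(z')\}$, where $f$ is real analytic, $f(0)=0$,
$\nabla f(0)=0$.

$\GC$ := the graph of $f$ over a fixed small ball of $\C^{n-1}$.

$U_\pm$ := $\{z\in U \mid \pm(z_n-f(z'))>0\}$. By symmetry we always take
$x\in U_+$.

$m$ := $n/2-1$.

$Q$ := $\{\zeta\in\C^n \mid \zeta\cdot\zeta+\lambda=0\}$. The defining polynomial
is irreducible, since $(n,\lambda)\neq(2,0)$.

$\hat\mu(\zeta)$ := $\mu(e^{\zeta\cdot z})$, for a distribution $\mu$ with compact
support.

$\omega$ := a real unit vector of $\R^{n-1}$ (thus $\omega=\pm1$ if $n=2$).

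$\xi:=(\omega,i)$, $\eta:=(\omega,-i)$. These are isotropic, and $\xi\cdot\eta=2$.

Solutions may be complex valued. The radius $r$ is always assumed to be small
enough in terms of $\Gamma$ and $\lambda$, and the constants in $O(\cdot)$ do not
depend on $r$, $\omega$, $x$, $y$, $\mu$.

\section{Waves Reflected along Isotropic Lines}

In this section we construct the elements of $\Sol(U)$ on which a reflection law
will be tested.

For $\sigma\in\C$, $|\sigma|\leq2$, let the phases $\varphi^+$, $\varphi^-$ be the
holomorphic solutions of
\begin{equation}\label{eik}
\nabla\varphi\cdot\nabla\varphi=0,\quad
\varphi^\pm(z',f(z'))=\omega\cdot z'+i\sigma f(z'),\quad
\nabla\varphi^\pm(o)=(\omega,\pm i).
\end{equation}
By the Cauchy--Kovalevskaya theorem and the compactness of the set of
parameters, they exist on a fixed neighbourhood of $o$, and they are analytic in
$\omega$ and holomorphic in $\sigma$. We shall use three facts.

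\begin{itemize}
\item
(A) The integral curves of $\nabla\varphi^\pm$ are isotropic straight lines,
transversal to $\GC$. Along them $\varphi^\pm$ and its derivatives with respect to
$\omega$ are constant. This follows from the first equation in (\ref{eik}) and
from its derivatives with respect to $z$ and $\omega$.
\item
(B) If $\sigma=0$, then ${\rm Im}\,\varphi^+$ is positive on $U_+$ and negative on
$U_-$, while ${\rm Im}\,\varphi^-$ has the opposite signs. Indeed
${\rm Im}\,\varphi^\pm$ vanishes on $\Gamma$, and its $z_n$-derivative is close to
$\pm1$.
\item
(C) If $\sigma=1$, then $\varphi^+=\xi\cdot z$.
\end{itemize}

For either phase put $T=2\nabla\varphi\cdot\nabla+\Delta\varphi$, and define the
amplitudes $a_k=a_k^\pm$, $k\geq0$, by
\begin{equation}\label{transport}
Ta_0=0,\qquad Ta_{k+1}=-La_k,\qquad
a_k=\frac{1}{k!}\Big(-\frac{\lambda}{4}\,\eta\cdot z\Big)^k\ \hbox{ on }\GC .
\end{equation}
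If $\sigma=1$, the last formula gives $a^+_k$ everywhere. In fact then
$T=2\xi\cdot\nabla$, and the powers of $\eta\cdot z$ are harmonic.

The following estimate is standard (cf. [Hamada]). We include the proof, since
we need it uniformly in the parameters.

\begin{lem}
There is a constant $C$ such that $|a_k^\pm|\leq C^{k+1}k!$ on a fixed complex
neighbourhood of $o$, for all $k$, $\omega$, $\sigma$.
\end{lem}
\pf
Take coordinates $(t,w)$ in which $2\nabla\varphi\cdot\nabla=\partial_t$,
$\GC=\{t=0\}$, and $w=z'$ on $\GC$. The function $a_0$ has no zeros, and
$b_k=a_k/a_0$ satisfies $\partial_tb_{k+1}=Pb_k$, where $P=-a_0^{-1}La_0$ has order
two. Let $d=d_0-|t|-\max|w_j|$, with $d_0\leq1$ so small that on $\{d>0\}$ the
coefficients of $P$ are uniformly bounded and $|b_k(0,w)|\leq1$.

Suppose $|b_k|\leq C_kd^{-k}$. Cauchy's inequality on discs of radius $d/(k+1)$
bounds the first derivatives of $b_k$ by $e(k+1)C_kd^{-k-1}$. Repeating this,
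$$|Pb_k|\leq C'(k+1)(k+2)C_kd^{-k-2}.$$
Integrating from $(0,w)$ to $(t,w)$ we get $|b_{k+1}|\leq C_{k+1}d^{-k-1}$, with
$C_{k+1}=1+C'(k+2)C_k$. The assertion follows on $\{d>d_0/2\}$.
$\Box$\\

We shrink the neighbourhood so that $|\varphi^\pm|<1/(4C)$ on it, and we assume
that it contains $U$. For $|s|<1/(4C)$ and a polynomial $F$ in one variable, let
$IF$ be the primitive of $F$ which vanishes at $s$, and set
$$W^\pm F=\sum_{k\geq0}a_k^\pm\cdot(I^kF)(\varphi^\pm).$$

\begin{lem}\label{waves}
The difference $W^+F-W^-F$ belongs to $\Sol(U)$. Moreover
$|W^\pm F(z)|\leq2C\max|F|$, the maximum being taken on the segment from $s$ to
$\varphi^\pm(z)$.
\end{lem}
\pf
We have $|(I^kF)(\varphi)|\leq|\varphi-s|^k\max|F|/k!$, which gives the convergence
and the bound. By (\ref{eik}),
$$L\big(a\,G(\varphi)\big)=(La)\,G(\varphi)+(Ta)\,G'(\varphi).$$
Hence, by (\ref{transport}), $L$ applied to the sum of the terms of index at most
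$k$ equals $(La_k)(I^kF)(\varphi)$. This tends to $0$ by Cauchy's inequalities, so
$LW^\pm F=0$. Finally, the two series agree term by term on $\GC$.
$\Box$\\

Taking for $F$ the polynomial $F_j(t)=(t-s)^j/j!$ we obtain the solutions
$$w_j^\pm=\sum_{k\geq0}a_k^\pm\,\frac{(\varphi^\pm-s)^{j+k}}{(j+k)!},$$
which are holomorphic in $(\sigma,s)$ for $|\sigma|<2$, $|s|<1/(4C)$.

\section{Every Reflection Law is a Point Law}

Throughout this section $x\in U_+$, and $\mu$ is a real distribution with compact
support in $U_-$ such that
\begin{equation}\label{law}
\theta\,u(x)+\mu(u)=0\qquad\hbox{for all }u\in\Sol(U).
\end{equation}
Here $\theta=1$ in the case of a reflection law. The case $\theta=0$ will serve for
Corollary \ref{runge}.

\begin{prop}\label{split}
For all $j\geq1$, all $\omega$, $|\sigma|<2$ and $|s|<1/(4C)$ we have
$$\mu(w_j^+)=\theta\,w_j^-(x).$$
\end{prop}
\pf
By interior estimates and the Hahn--Banach theorem, $\mu$ agrees on the solutions
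of $Lu=0$ in $U_-$ with a measure carried by a compact set $K\subset U_-$. So we may
assume that $\mu$ is such a measure.

Let first $s$ be real and $|\sigma|$ be small, in terms of $K$ and $x$. By (B) and
compactness, $\varphi^+(K)\cup\{\varphi^-(x)\}$ lies in the open lower half plane,
and $\varphi^-(K)\cup\{\varphi^+(x)\}$ in the open upper half plane. Let $D_-$ be the
convex hull of $s$ and the first set, $D_+$ that of $s$ and the second set.

Then $D_+\cap D_-=\{s\}$, and $D_+\cup D_-$ is compact and star shaped, hence has
connected complement. The function equal to $F_j$ on $D_-$ and to $0$ on $D_+$ is
continuous, because $j\geq1$, and holomorphic in the interior. By Mergelyan's
theorem it is a uniform limit of polynomials $F$. For each of these, (\ref{law})
and Lemma \ref{waves} give
$$\mu(W^+F)-\theta\,W^-F(x)=\mu(W^-F)-\theta\,W^+F(x).$$
By the bound in Lemma \ref{waves}, the right hand side tends to $0$ and the left
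hand side tends to $\mu(w_j^+)-\theta w_j^-(x)$.

This last expression is holomorphic on the whole bidisc of the parameters
$(\sigma,s)$. It vanishes for $\sigma$ small and $s$ real, hence identically.
$\Box$\\

\begin{prop}\label{expo}
If $\theta=0$, then $\hat\mu=0$ on $Q$. If $\theta=1$, there are $c\in\R$ and
$y\in\R^n$ such that $\hat\mu(\zeta)=c\,e^{\zeta\cdot y}$ on $Q$. Moreover, if this
holds with $c\neq0$, then for $\sigma=1$ and all $\omega$
\begin{equation}\label{phase}
\varphi^-(x)=\xi\cdot y .
\end{equation}
\end{prop}
\pf
We take $\sigma=1$ and consider the curves
$$\zeta_\omega(\tau)=\tau\xi-\frac{\lambda}{4\tau}\,\eta=
\Big(\big(\tau-\frac{\lambda}{4\tau}\big)\omega,\
i\big(\tau+\frac{\lambda}{4\tau}\big)\Big).$$
They lie on $Q$, and are conics if $\lambda\neq0$, lines if $\lambda=0$. Their union
contains the points $(\zeta',i\sqrt{\zeta'\cdot\zeta'+\lambda})$ with $\zeta'$ real
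and large. Since $Q$ is irreducible, an entire function which vanishes on all these
curves vanishes on $Q$.

By (C) and the explicit form of $a_k^+$, the function $w_j^+$ is the coefficient of
$\tau^j$ in the Laurent series of $e^{-\tau s}e^{\zeta_\omega(\tau)\cdot z}$.
Therefore, whenever $\mu(w_j^+)=0$ for all $j\geq1$,
\begin{equation}\label{bounded}
e^{-\tau s}\,\hat\mu(\zeta_\omega(\tau))\ \hbox{ is holomorphic at }\tau=\infty .
\end{equation}

If $\theta=0$, this holds for all small $s$. As $e^{\tau s}$ has an essential
singularity at infinity for $s\neq0$, we get $\hat\mu(\zeta_\omega(\tau))\equiv0$.

Let now $\theta=1$, and put $p(\omega)=\varphi^-(x)$, a continuous function of
$\omega$. For $s=p(\omega)$ all the terms of $w_j^-(x)$ vanish. So, by Proposition
\ref{split}, (\ref{bounded}) holds with $s=p(\omega)$.

CASE: $\lambda=0$.

By Liouville's theorem $\hat\mu(\tau\xi)=c\,e^{\tau p(\omega)}$, with
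$c=\hat\mu(0)$. If $c=0$, then $\hat\mu=0$ on $Q$. Otherwise the derivative at
$\tau=0$ gives $p(\omega)=\xi\cdot y$, where $y=\nabla\hat\mu(0)/c$.

CASE: $\lambda\neq0$.

Since $\zeta_\omega(\tau)=\zeta_{-\omega}(\lambda/4\tau)$, the function
$$\hat\mu(\zeta_\omega(\tau))\,
\exp\Big(-p(\omega)\tau-p(-\omega)\frac{\lambda}{4\tau}\Big)$$
is holomorphic both at $\infty$ and at $0$, hence equal to a constant $c(\omega)$.
Writing the points of the conic as $(t\omega,\zeta_n)$, this reads
$$\hat\mu=c(\omega)\,e^{\beta(\omega)t+\gamma(\omega)\zeta_n},\quad
\beta=\frac{p(\omega)-p(-\omega)}{2},\quad\gamma=\frac{p(\omega)+p(-\omega)}{2i}.$$
All the conics pass through the two points $(0,\pm\nu)$, where $\nu^2=-\lambda$. If
one $c(\omega)$ is zero, they all are, and $\hat\mu=0$ on $Q$.

Otherwise $e^{2\gamma(\omega)\nu}$ does not depend on $\omega$. Then $\gamma$ is
constant: by continuity if $n\geq3$, and because it is even if $n=2$. Thus also
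$c(\omega)=c$ is constant. Differentiating along the conic at $(0,\nu)$, where $t$ is
a local parameter and $d\zeta_n/dt=0$, we find
$$\beta(\omega)\,\hat\mu(0,\nu)=(\omega,0)\cdot\nabla\hat\mu(0,\nu).$$
So $\beta(\omega)=\omega\cdot y'$ for a fixed vector $y'$, and we set
$y=(y',\gamma)$.

In both cases $\hat\mu=c\,e^{\zeta\cdot y}$ on $Q$, for some $c\in\C$, $y\in\C^n$. If
$c=0$ we may take $y=0$. If $c\neq0$, since $\mu$ and $Q$ are real we have also
$\hat\mu=\bar c\,e^{\zeta\cdot\bar y}$ on $Q$. Then $\zeta\cdot(y-\bar y)$ is constant
on $Q$, which lies in no hyperplane; so $y$ and $c$ are real. Finally
(\ref{bounded}), with $s=p(\omega)$, forces $p(\omega)=\xi\cdot y$.
$\Box$\\

\begin{lem}\label{support}
If $\hat\mu=c\,e^{\zeta\cdot y}$ on $Q$, with $y$ real, then $\mu=c\,\delta_y+Lv$,
where $v$ has compact support in $U_-$. If $c\neq0$, then $y\in U_-$.
\end{lem}
\pf
The transform of $\mu-c\delta_y$, divided by $\zeta\cdot\zeta+\lambda$, is entire. By
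[H\"ormander], Theorem 7.3.2, this is equivalent to $\mu-c\delta_y=Lv$ with $v$
compactly supported.

Let $\Omega$ be the unbounded component of the complement of the support of $\mu$. It
contains $\R^n-U_-$, which is connected (a point of $U-U_-$ can leave $U$ by moving
upwards). On the connected set $\Omega-\{y\}$ the distribution $v$ is analytic, and it
vanishes far away; so it vanishes there.

If $y\in\Omega$, then near $y$ the distribution $v$ is a combination of derivatives of
$\delta_y$, and $Lv=-c\delta_y$. Comparing orders, $v=0$ near $y$ and $c=0$.
$\Box$\\

\noindent Proof of Theorem \ref{point}\\
By Proposition \ref{expo} and Lemma \ref{support}, we only have to exclude $c=0$. In
that case every $u\in\Sol(U)$ would vanish at $x$. But the solution with Cauchy data
$u=0$, $\partial u/\partial z_n=1$ on $\Gamma$ equals $(z_n-f(z'))(1+O(r))$ in $U$.
$\Box$

\section{Point Laws and Imaginary Spheres}

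Given $x\in U_+$ and $y\in U_-$, we call {\em adapted} a system of real orthonormal
coordinates in which $x=(0,a)$, $y=(0,-a)$, $a>0$. The isotropic cones with vertices
$x$ and $y$ meet in the sphere
$$S=\{\rho_x=\rho_y=0\}=\{z_n=0,\ q=0\},\qquad q:=a^2+z'\cdot z' .$$
It has no real points, and it is the complexification of
$S^0=\{(it,0)\mid t\in\R^{n-1},\ |t|=a\}$.

\begin{df}
We say that $(x,y)$ is a Study pair if $S^0\subset\GC$.
\end{df}

\begin{lem}\label{study}
(i) If $c\,\delta_y$ is a reflection law at $x$, then $(x,y)$ is a Study pair.

(ii) For a Study pair, in adapted coordinates, $\GC$ is given near $o$ by
$$z_n=h(z')=q(z')\,g(z'),$$
with $g$ holomorphic on a ball $|z'|<R$ whose radius does not depend on the pair. For
each fixed $M$ we have $ag=O(r)$ on $|z'|<Ma$.
\end{lem}
\pf
We start in the original coordinates, and show that in both cases $x-y$ makes an angle
$O(r)$ with the $z_n$-axis. For a Study pair this is clear: the chords of $S^0$ have
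all the real directions orthogonal to $x-y$, and they have slope $O(r)$, being chords
of $\GC$.

In case (i), take $\sigma=1$, and let $z=z(\omega)=O(r)$ be the point where the
integral line of $\nabla\varphi^-$ through $x$ meets $\GC$. Then $\rho_x(z)=0$. On $\GC$
we have $\varphi^-=\xi\cdot z$. Hence (A), together with (\ref{phase}) and its
derivatives with respect to $\omega$, gives
$$\xi\cdot(z-y)=0,\qquad(\dot\omega,0)\cdot(z-y)=0\ \hbox{ for all }
\dot\omega\perp\omega .$$
These vectors span $\xi^\perp$, so $z=y+t\xi$, and $t\neq0$ since $y\notin\Gamma$. In
particular $z(\omega)\in S\cap\GC$.

From $y_n+it=f(y'+t\omega)=f(y')+O(r|t|)$ we get ${\rm Re}\,t=O(r|t|)$. Since $z\in S$,
the vector ${\rm Im}\,z=(({\rm Im}\,t)\,\omega,{\rm Re}\,t)$ is orthogonal to $x-y$. As
$\omega$ is arbitrary, the claim on the angle follows.

We can therefore pass to adapted coordinates by a motion which differs from the
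identity by $O(r)$. Then $\GC$ is a graph $z_n=h(z')$ over a fixed ball $|z'|<R$, and
$\nabla h=O(r+|z'|)$.

We claim that $h=0$ on $\{q=0,\ |z'|<R\}$. If $n=2$ this set consists of two points,
which are those of $S^0$, respectively $z(1)$ and $z(-1)$. If $n\geq3$ it is a connected
complex manifold, and $h$ vanishes on a totally real submanifold of maximal dimension.
For a Study pair this is $S^0$. In case (i) it is the set of the points $z(\omega)$:
indeed the projection from $y$ identifies $S$ with an open subset of the quadric of
isotropic directions, and sends $z(\omega)$ to $[\omega:i]$. This proves the claim, hence
(i) and the equality $h=qg$.

Finally $h=O(ra)$ on $|z'|<2Ma$, where we may assume $M\geq1$. The bound for $g$ follows
by rescaling to $a=1$, since the division by $1+z'\cdot z'$ is continuous for locally
uniform convergence.
$\Box$\\

On $\GC$ we have thus
$$\rho_x=q\,e_x,\quad\rho_y=q\,e_y,\qquad e_x=1-2ag+qg^2,\quad e_y=1+2ag+qg^2 ,$$
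and $e_x$, $e_y$ are $1+O(r)$ for $|z'|<Ma$.

We shall use the distributions $\chi_+^\alpha(\rho)=\rho_+^\alpha/\alpha!$, continued
analytically in $\alpha$. They satisfy
$\rho\chi_+^\alpha=(\alpha+1)\chi_+^{\alpha+1}$ and $\chi_+^{-k}=\delta^{(k-1)}$ for
integers $k\geq1$. We recall ([Riesz]; for $\lambda=0$ also [H\"ormander], section 6.2)
that the retarded and advanced fundamental solutions of
$\partial_\tau^2-\Delta_t+\lambda$, where $t\in\R^{n-1}$, are given on the respective
half spaces $\pm\tau>0$ by
\begin{equation}\label{riesz}
\sum_{k\geq0}c_k\,\chi_+^{k-m}(\tau^2-|t|^2),\qquad
c_k=\frac{1}{2\pi^m\,k!}\Big(-\frac{\lambda}{4}\Big)^k .
\end{equation}

\begin{lem}\label{formula}
There is $M=M(n)$ with the following property. Let $(x,y)$ be a Study pair, and let $N$
be holomorphic on $|z'|<Ma$. Then the solution of $Lu=0$ with
$$u=0,\qquad(1+\nabla h\cdot\nabla h)\,\partial u/\partial z_n=N\qquad\hbox{on }\GC$$
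is holomorphic on $|z|<3a$, and
$$u(x)=\sum_kc_k\,\langle\chi_+^{k-m}(q),\,e_x^{k-m}N\rangle,\qquad
u(y)=-\sum_kc_k\,\langle\chi_+^{k-m}(q),\,e_y^{k-m}N\rangle .$$
Here the functions are evaluated at $z'=it$, so that $q=a^2-|t|^2$, and the pairing is
that of distributions in $t\in\R^{n-1}$.
\end{lem}
\pf
Write $g=g_1+ig_2$, where $g_1$, $g_2$ are holomorphic and real for $z'\in i\R^{n-1}$.
They satisfy the same bound as $g$. For $|\sigma|<2$ consider the same Cauchy problem,
with $g$ replaced by $g_1+\sigma g_2$.

After flattening the graph and rescaling the ball of radius $Ma/2$ to the unit ball,
$L$ is as close to $\Delta$ as we wish, for $r$ small. The linear Cauchy--Kovalevskaya
theorem provides the solution on a ball whose radius depends only on $n$, and not on
the data. For $M$ large this contains $|z|<3a$. Both sides of the two formulae are then
holomorphic in $\sigma$, and we want them for $\sigma=i$. It is enough to prove them for
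real $\sigma$.

In that case $H(t)=h(it)$ is real, the graph $\tau=H(t)$ is spacelike, and $u(it,\tau)$
is annihilated by $\partial_\tau^2-\Delta_t+\lambda$. Let $Y$ be the Heaviside function.
Since $u$ vanishes on the graph, this operator sends $u\,Y(\tau-H)$ to
$N\,\delta(\tau-H)$, and $u\,Y(H-\tau)$ to $-N\,\delta(\tau-H)$.

The solid backward cone of $x$ and the solid forward cone of $y$ both meet the graph
over $|t|\leq a$. We now apply the retarded fundamental solution at $x$ and the advanced
one at $y$, and use (\ref{riesz}) together with
$\chi_+^\alpha(qe)=e^\alpha\chi_+^\alpha(q)$ for $e>0$.
$\Box$\\

For $n$ odd we put
$$E(\rho)=\rho^{-m}B(\rho),\qquad
B(\rho)=\sum_{k\geq0}\frac{(-\lambda\rho/4)^k}{k!\,(1-m)(2-m)\cdots(k-m)} .$$
Then $4\rho E''+2nE'+\lambda E=0$, and $E(\rho_x)$ is a multiple of a fundamental
solution of $L$. For instance $E=\cos\sqrt{\lambda\rho}/\sqrt\rho$ if $n=3$.

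\begin{teo}\label{pairs}
Let $c\,\delta_y$ be a reflection law at $x$. Then $(x,y)$ is a Study pair, and there
are three cases:
\begin{itemize}
\item
1) $n$ is odd: then $E(\rho_x)=c\,E(\rho_y)$ on $\Gamma$. In particular, if $\lambda=0$,
$\Gamma$ is a sphere or a hyperplane.
\item
2) $n$ is even and $\lambda\neq0$: then $c=1$ and $\Gamma$ is the hyperplane
$\rho_x=\rho_y$.
\item
3) $n$ is even and $\lambda=0$: then $c=\kappa^{-m}$ for some $\kappa>0$ such that the
restriction of $\rho_x-\kappa\rho_y$ to $\GC$ vanishes to order at least $n/2$ along $S$.
\end{itemize}
Conversely, there is $\epsilon=\epsilon(n)>0$ such that, if a Study pair in
$U_{\epsilon r}$ satisfies the relevant condition, then $c\,\delta_y$ is a reflection
law at $x$ in $U_r$.
\end{teo}
\pf
By Lemma \ref{study} we have a Study pair. By Lemma \ref{formula},
$u(x)+c\,u(y)=\langle D,N\rangle$, where
$$D=\sum_kc_k\,\big(e_x^{k-m}-c\,e_y^{k-m}\big)\,\chi_+^{k-m}(q)$$
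is a distribution supported in $|t|\leq a$.

If $N$ is a polynomial, the Cauchy data are holomorphic on a fixed neighbourhood of $o$
in $\GC$. So $u$ exists on a fixed ball, and belongs to $\Sol(U)$. Hence the law implies
that $D$ annihilates the polynomials, i.e., that $D=0$.

Conversely, each $u\in\Sol(U_r)$ extends holomorphically to the complex ball of radius
$r/2$. If $\epsilon$ is small, Lemma \ref{formula} applies to $u$, so that $D=0$ implies
the law. It remains to see what $D=0$ means.

1) If $n$ is odd, $m$ is not an integer, and
$$D=c_0\,\big(e_x^{-m}B(\rho_x)-c\,e_y^{-m}B(\rho_y)\big)\,\chi_+^{-m}(q).$$
This is zero exactly when the holomorphic function in brackets is zero. On the real
points of $\Gamma$, where $q>0$, that is the stated equation.

2) If $n$ is even and $\lambda\neq0$, then for $|t|<a$ we have
$D=J(\rho_x)-c\,J(\rho_y)$, where $J(\rho)=\sum_{k\geq m}c_k\rho^{k-m}/(k-m)!$. Note that
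$J(0)\neq0$ and $J'(0)\neq0$. If $D=0$, letting $q\to0$ gives $c=1$. Then
$\rho_x=\rho_y$ where $q$ is small, and so $h\equiv0$. The converse is clear.

3) If $n$ is even and $\lambda=0$, then $m\geq1$ and
$D=c_0(e_x^{-m}-c\,e_y^{-m})\,\delta^{(m-1)}(q)$. This is zero exactly when $q^m$ divides
$(e_x/e_y)^{-m}-c$. As $e_x/e_y$ is close to $1$, this means that $c=\kappa^{-m}$ with
$\kappa$ close to $1$, and that $q^m$ divides $e_x-\kappa e_y$. Equivalently,
$q^{m+1}$ divides $\rho_x-\kappa\rho_y$.
$\Box$

\section{Hypersurfaces with Reflection Laws near a Given Point}

In this section we prove Theorem \ref{germ} and its Corollary. By Theorem \ref{point},
we are given a sequence of point laws whose pairs $(x_j,y_j)$ tend to $o$. Theorem
\ref{pairs} settles at once the cases $n$ odd, $\lambda=0$, and $n$ even,
$\lambda\neq0$. Two cases are left.\\

CASE: $n\geq4$ even, $\lambda=0$.

Near $o$ the hypersurface $\GC$ has a holomorphic unit normal, and a holomorphic shape
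operator $A$. Let $S_j$ be the part of the sphere $S$ of the $j$-th pair lying over
$|z'|<R$. It is a connected complex hypersurface of $\GC$. Along $S_j$, by Theorem
\ref{pairs}, $\GC$ is tangent to the sphere or hyperplane
$\rho_{x_j}=\kappa_j\rho_{y_j}$. The two unit normals agree on $S_j$ up to sign, so $A$
acts on the tangent spaces of $S_j$ as a constant scalar $k_j$. If $n\geq6$, the two
hypersurfaces have also the same second fundamental form along $S_j$, and there $A$ is
scalar.

Let $\Theta$ be an entry of the trace free part of $A$ if $n\geq6$, and the
discriminant of the characteristic polynomial of $A$ if $n=4$. In either case $\Theta$
is holomorphic on $\GC$ and vanishes on all the $S_j$.

Assume $\Theta\not\equiv0$. Choose a small neighbourhood $V$ of $o$ in $\GC$ in which all
the irreducible components of $\{\Theta=0\}$ pass through $o$. For $j$ large, $S_j\cap V$
is a nonempty closed hypersurface of $V$, hence a union of such components. Then
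$o\in S_j$, which is absurd since $S_j$ has no real points.

Thus $\Theta\equiv0$. If $n\geq6$, $\Gamma$ is totally umbilic, and we have (a) or (b).
If $n=4$, two principal curvatures agree at each point. Moreover, for every real unit
vector $e\in\R^3$, the tangent space to $S_j$ at $(ia_je,0)$ is $e^\perp$, in adapted
coordinates. Passing to the limit along a subsequence, $A(o)$ is one and the same scalar
on all the planes $e^\perp$. So $o$ is an umbilic, and we have (c).\\

CASE: $n$ odd, $\lambda\neq0$.

For each pair we have $e_x^{-m}B(qe_x)=c\,e_y^{-m}B(qe_y)$, and $q=0$ shows that $c$ is
close to $1$. This is an equation in $(q,g)$, whose derivative with respect to $g$ is
$2am(1+c)(1+O(r))\neq0$. Hence $g$ is constant on the small real spheres
$|z'|={\rm const}$, and by analyticity $h$ is invariant under rotations on $|z'|<R$. So
$\Gamma$ is of revolution about the line $x_jy_j$, which meets it orthogonally at an
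umbilic $p_j$, with $p_j\to o$.

Suppose that $p_j\neq p_k$ for two large indices. Rotating $p_j$ about the $k$-th axis we
get an arc of umbilics issuing from $p_j$. Rotating this arc about the $j$-th axis we get
an open set of umbilics. Then $\Gamma$ is a sphere or a hyperplane. Since $\GC$ contains
$S^0$, its equation is $\rho_x=\kappa\rho_y$. But $E(\kappa\rho)=c\,E(\rho)$ gives
$B(\kappa\rho)=B(\rho)$, and $B'(0)\neq0$; so $\kappa=1$ and we have (a).

We may therefore assume that all the axes coincide with the original $z_n$-axis, and we
identify $x=x_j$ and $y=y_j$ with their last coordinates. We can write $\Gamma$ as
$$2z_n=\psi(t),\qquad t=z\cdot z,$$
with $\psi$ holomorphic near $0$ and $\psi(0)=0$. Then $\rho_x=t-x\psi(t)+x^2$. On $S^0$,
$t$ takes the value $s:=xy$, and $\psi(s)=x+y$. It follows that
$$\rho_x=(t-s)(1-x\Psi),\quad\rho_y=(t-s)(1-y\Psi),\qquad
\Psi(t,s):=\frac{\psi(t)-\psi(s)}{t-s}.$$
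Consider the function, holomorphic near the origin of $\C^3$,
$$G(t,s,w)=-m\log(1-w\Psi)+\log B\big((t-s)(1-w\Psi)\big).$$
The equation $E(\rho_x)=c\,E(\rho_y)$ says that, for each $j$,
\begin{equation}\label{indep}
\frac{G(t,s,x)-G(t,s,y)}{x-y}\ \hbox{ does not depend on }t .
\end{equation}
We use this in two ways. First, letting $j\to\infty$, we see that
$$\frac{\partial G}{\partial w}(t,0,0)=\frac{\psi(t)}{t}\Big(m-\frac{tB'(t)}{B(t)}\Big)$$
is constant, that is,
\begin{equation}\label{psi}
\psi(t)=m\,\psi'(0)\,\frac{tB(t)}{mB(t)-tB'(t)} .
\end{equation}
Second, we differentiate (\ref{indep}) at $t=s$, where $\Psi=\psi'(s)$ and
$\partial\Psi/\partial t=\psi''(s)/2$. We obtain
\begin{equation}\label{ode}
m\,\psi''=2B'(0)\,\psi'\,\big(1-\psi\psi'+s\,\psi'^2\big)
\end{equation}
at the points $s=x_jy_j$. These are nonzero and tend to $0$, so (\ref{ode}) holds
identically in $s$.

The entire function $mB-tB'$ is not constant and has order $1/2$, so it has a zero $t_0$;
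clearly $t_0\neq0$. Also $B(t_0)\neq0$, since otherwise $E$ and $E'$ would both vanish at
a regular point of their differential equation. If $\psi'(0)\neq0$, then (\ref{psi})
continues $\psi$ meromorphically to $\C$, with a pole of some order $k\geq1$ at $t_0$.
There the two sides of (\ref{ode}) have poles of orders $k+2$ and $3k+3$, a
contradiction. Hence $\psi'(0)=0$, and (\ref{psi}) gives $\psi\equiv0$. We have (a), and
Theorem \ref{germ} is proved.
$\Box$\\

\noindent Proof of Corollary \ref{runge}\\
We may take $b$ and $w$ real. By the Hahn--Banach theorem in $\R\times C(K)$, we must show
that $\theta b+\mu(w)=0$ for each real number $\theta$ and each real measure $\mu$ on $K$
satisfying (\ref{law}). By Theorem \ref{germ} there is no reflection law in $U$, so
$\theta=0$. Then Proposition \ref{expo} and Lemma \ref{support} give $\mu=Lv$, with $v$
compactly supported in $U_-$. Hence $\mu(w)=0$.
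$\Box$

\section{Envelopes of Spheres, and Compact Sets Touching the Hypersurface}

We first show that case (c) of Theorem \ref{germ} cannot be reduced to the hypersurfaces
of revolution.

\begin{ex}
Let $\Gamma\subset\R^4$ be the envelope, near the origin, of the spheres
$$\Phi(z,s)=z_4+s\,z\cdot z+\frac{s^2}{2}+s^3z_1=0 .$$
Then $\Gamma$ is not of revolution, and harmonic functions obey a point law at each point
of an arc issuing from $o$.
\end{ex}

Indeed, the equation $\partial\Phi/\partial s=z\cdot z+s+3s^2z_1=0$ defines a holomorphic
function $s(z)$ near $o$. The envelope $\Phi(z,s(z))=0$ is the graph
$$z_4=\frac12|z'|^4+z_1|z'|^6+O(|z'|^{10}).$$
The origin is an isolated zero of the second fundamental form, so an axis of revolution
would have to be the $z_4$-axis. This is excluded by the term of degree $7$.

Fix a small $s>0$. On the hyperplane $\Phi-s\,\partial\Phi/\partial s=0$, that is,
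$z_4=s^2/2+2s^3z_1$, we have $\partial\Phi/\partial s=\rho_p+a^2$, with a real point
$p=O(s^2)$ and $a^2=s+O(s^4)$. Let $x$, $y$ be the two points at distance $a$ from $p$ on
the normal to this hyperplane. They are $(0,\pm\sqrt s)+O(s^2)$, and so lie on opposite
sides of $\Gamma$.

The functions $\rho_x$, $\rho_y$ span the same pencil as $\Phi$ and
$\partial\Phi/\partial s$. Thus $S$ is the characteristic sphere of the envelope, and
$(x,y)$ is a Study pair. As $\Phi(\cdot,s)$ has opposite signs at $x$ and $y$, it is a
multiple of $\rho_x-\kappa\rho_y$ with $\kappa>0$. On $\GC$ it equals
$\Phi(z,s)-\Phi(z,s(z))=O((s-s(z))^2)$, which vanishes to order $2$ along $S$. The converse
part of Theorem \ref{pairs} now gives
$$u(x)+\kappa^{-1}u(y)=0\qquad\hbox{for all }u\in\Sol(U).$$

We finish with the first of the two readings mentioned in the Introduction.

\begin{rem}
Let $\Gamma$ be arbitrary, and let $K$ be the closure of $U_-\cap U_{r/2}$. Then for every
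$x$ close enough to $o$ there is a measure $\mu$ on $K$ with $u(x)+\mu(u)=0$ for all
$u\in\Sol(U)$.
\end{rem}

To see this, let $X$ be the Banach space of the continuous functions on $K$ which solve
$Lu=0$ in the interior and vanish on $\Gamma$. By the Schauder estimates, the functionals
$u\mapsto\partial^\alpha u(o)$ are continuous on $X$. A solution of an analytic elliptic
equation which vanishes on an analytic part of the boundary is analytic up to that part
([Morrey-Nirenberg]). So $X$ is the union, for $k=1,2,\dots$, of the closed convex
symmetric sets
$$\{u\mid\ |\partial^\alpha u(o)|\leq k^{|\alpha|+1}\alpha!\ \hbox{ for all }\alpha\}.$$
By Baire's theorem one of them contains a ball about $0$. Summing the Taylor series, we get
$|u(x)|\leq C\max_K|u|$ for all $u\in\Sol(U)$ and all $x$ near $o$, and the Hahn--Banach
theorem provides $\mu$.

Thus a compact set always suffices, but outside the cases of Theorem \ref{germ} it has to
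reach $\Gamma$.\\

\noindent{\bf References}\\
$[$Aberra$]$ D. Aberra, {\em On a generalized reflection law for functions satisfying the
Helmholtz equation}, Electron. J. Differential Equations 1999, No. 20, 1--10.\\
$[$Ebenfelt-Khavinson$]$ P. Ebenfelt, D. Khavinson, {\em On point to point reflection of
harmonic functions across real-analytic hypersurfaces in $\R^n$}, J. Anal. Math. 68 (1996),
145--182.\\
$[$Garabedian$]$ P.R. Garabedian, {\em Partial differential equations with more than two
independent variables in the complex domain}, J. Math. Mech. 9 (1960), 241--271.\\
$[$Hamada$]$ Y. Hamada, {\em The singularities of the solutions of the Cauchy problem},
Publ. RIMS Kyoto Univ. 5 (1969), 21--40.\\
$[$H\"ormander$]$ L. H\"ormander, {\em The Analysis of Linear Partial Differential
Operators I}, Springer Grundlehren 256 (1983).\\
$[$Khavinson$]$ D. Khavinson, {\em On reflection of harmonic functions in surfaces of
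revolution}, Complex Variables 17 (1991), 7--14.\\
$[$Khavinson-Shapiro$]$ D. Khavinson, H.S. Shapiro, {\em Remarks on the reflection
principle for harmonic functions}, J. Anal. Math. 54 (1990), 60--76.\\
$[$Lewy$]$ H. Lewy, {\em On the reflection laws of second order differential equations in
two independent variables}, Bull. Amer. Math. Soc. 65 (1959), 37--58.\\
$[$Ludwig$]$ D. Ludwig, {\em Exact and asymptotic solutions of the Cauchy problem}, Comm.
Pure Appl. Math. 13 (1960), 473--508.\\
$[$Morrey-Nirenberg$]$ C.B. Morrey, L. Nirenberg, {\em On the analyticity of the solutions
of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 10
(1957), 271--290.\\
$[$Riesz$]$ M. Riesz, {\em L'int\'egrale de Riemann-Liouville et le probl\`eme de Cauchy},
Acta Math. 81 (1949), 1--223.\\
$[$Savina$]$ T. Savina, {\em On non-local reflection for elliptic equations of the second
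order in $\R^2$ (the Dirichlet condition)}, Trans. Amer. Math. Soc. 364 (2012);
arXiv:1009.1262.\\
$[$Study$]$ E. Study, {\em Einige elementare Bemerkungen \"uber den Proze{\ss} der
analytischen Fortsetzung}, Math. Ann. 63 (1907), 239--245.

\end{document}
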